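\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rmq}[theo]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\S{\mathbb S^{d-1}}
\def\Q{\mathcal Q}
\def\Z{\mathcal Z}
\def\T{\mathcal T}
\def\A{\mathbf A}
\def\B{\mathbf B}
\def\d{\mathrm d}
\def\a{\alpha}
\def\g{\gamma}
\def\e{\varepsilon}
\def\vp{\varphi}

\title[Self-similar profiles for ballistic annihilation]{Self-similar profiles for a kinetic annihilation model in the full range of parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the Boltzmann equation for particles which annihilate with probability $\a$ when they meet and scatter elastically otherwise, with collision kernel $|v-v_*|^\g b(\cos\theta)$. We prove that a radially symmetric self-similar profile with finite moments of all orders exists for every $\a\in(0,1)$, every dimension $d\ge2$, every $\g>-d$ and every integrable $b$. For $\g\ge0$ it belongs to the Schwartz class. We also show that uniqueness and radial symmetry fail for large $\a$. For hard spheres and $\a>1/2$ there are profiles with an arbitrary angular distribution at the origin, and for $\a$ close to $1$ there are infinitely many non-radial profiles in $L^2$.
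\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Probabilistic ballistic annihilation describes a reacting gas in which every encounter has two possible outcomes. With probability $\a$ both particles are removed, and with probability $1-\a$ they scatter elastically. Mass, momentum and energy all fail to be conserved. Physicists describe the decay of this gas by a scaling solution of the Boltzmann equation \cite{BRL,KS,PTD,CDT}. Bagland and Lods \cite{BL1} gave the first construction of such a solution, for small $\a$ and a collision rate proportional to the relative speed. Here we construct it for every $\a\in(0,1)$ and every locally integrable power-law rate. We also show that, for large $\a$, it coexists with many anisotropic ones.

\subsection{The kinetic equation}
Let $d\ge2$ and $\a\in(0,1)$. The velocity distribution $f(t,v)$ solves
\begin{equation}\label{BE}
\partial_tf=(1-\a)\Q_+(f,f)-f\,L(f),\qquad L(f)=|\cdot|^\g*f,
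\end{equation}
where
$$\Q_+(f,h)(v)=\int_{\R^d\times\S}|u|^\g\,b(\cos\theta)\,f(v')\,h(v'_*)\,\d v_*\,\d\sigma .$$
Here $u=v-v_*$, $\theta$ is the angle between $u$ and $\sigma$, and
$$v'=\frac{v+v_*+|u|\sigma}{2},\qquad v'_*=\frac{v+v_*-|u|\sigma}{2}.$$
Our standing assumptions are
\begin{equation}\label{hyp}
\g>-d,\qquad b\ge0,\qquad\int_{\S}b(\cos\theta)\,\d\sigma=1.
\end{equation}
Hard spheres correspond to $\g=1$ and constant $b$. Since $\Q_+(f,f)$ depends only on $b(x)+b(-x)$, we may and do assume that $b(\cos\theta)=0$ for $\theta>\pi/2$.

\subsection{Scaling solutions}

\begin{defi}
A \emph{profile} is a probability density $\psi$ on $\R^d$, with finite moments of all nonnegative orders and with $\int\psi L(\psi)<\infty$, which satisfies
\begin{equation}\label{prof}
\A\psi+\B\,\xi\cdot\nabla\psi=(1-\a)\Q_+(\psi,\psi)-\psi L(\psi)
\end{equation}
in the sense of distributions, for some real constants $\A,\B$.
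\end{defi}

With $\lambda=d\B-\A$ and $L=L(\psi)$, equation \eqref{prof} means that
\begin{equation}\label{weak}
\int\psi\,\big[(L-\lambda)\vp-\B\,\xi\cdot\nabla\vp\big]\,\d\xi=(1-\a)\int\Q_+(\psi,\psi)\,\vp\,\d\xi,\qquad\vp\in C^1_c(\R^d).
\end{equation}
Letting $\vp\to1$ gives $\lambda=\a\int\psi L>0$. If $\tau:=\lambda+\g\B$ is positive, as it is for all the profiles constructed below, then
$$f(t,v)=(1+\tau t)^{\A/\tau}\,\psi\big((1+\tau t)^{\B/\tau}v\big)$$
solves \eqref{BE} for all $t\ge0$. For $\ell>0$, the dilate $\ell^d\psi(\ell\,\cdot)$ is a profile with constants $\ell^{-\g}(\A,\B)$. Any profile can therefore be normalized so that
\begin{equation}\label{norm}
\int\psi\,\d\xi=1,\qquad\int\psi\,|\xi|^2\,\d\xi=\frac d2 .
\end{equation}

The main theorem of \cite{BL1}, in its revised version, provides a radial solution of \eqref{prof} and \eqref{norm} in $L^1_3\cap L^2$ when $\g=1$ and $\a<\a_1$. For hard spheres in dimension three, $\a_1\le1/4$. The threshold was sharpened in \cite{BL2}, where it is at most $2/7$. For hard spheres and smaller $\a$, the profile with zero momentum is unique \cite{BL2} and attracts solutions of \eqref{BE} \cite{ABL}. The simulations of \cite{CDT} suggest that a scaling solution exists for every $\a<1$. For pure annihilation ($\a=1$), isotropic scaling solutions are expected to be labelled by their power-law behaviour at $\xi=0$ \cite{BRL,KS}. That observation guides our approach.

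\subsection{Notations}
We write $\langle\xi\rangle=\sqrt{1+|\xi|^2}$, $L^1_k=L^1(\langle\xi\rangle^k\d\xi)$, $D_\kappa=\{|\xi|\le\kappa\}$ and $E=|v|^2+|v_*|^2$. The moments of a measure are $m_k(\mu)=\int|\xi|^k\d\mu$, and we omit $\mu$ when it is clear. For a radial function, $f(r)$ is its value on $|\xi|=r$. Sets of measures carry the narrow topology, defined by bounded continuous test functions. Positive constants $c,C$ may depend on $d,\g,b,\a$ and on their subscripts.

\subsection{Strategy and main results}
Our main result is the following.

\begin{theo}\label{main}
Let $d\ge2$ and $\a\in(0,1)$, and assume \eqref{hyp}. There is a radial profile $\psi$ which satisfies \eqref{norm} and is continuous and positive on $\R^d\setminus\{0\}$. The constant $\B$ has the sign of $\g$. If $\g\ge0$, then $\psi$ belongs to the Schwartz class and is positive on $\R^d$.
\end{theo}

\begin{rmq}
The condition $\g>-d$ is necessary for $L(\psi)$ to be finite on the support of such a profile. For $\g<0$ the surviving gas heats up, since $\B<0$. For $\g=0$ the Maxwellian is a profile with $\A=-\a$ and $\B=0$, so we only consider $\g\ne0$ below.
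\end{rmq}

One may then ask whether the profile is unique, or at least radial, for every $\a$. Both answers are negative. Let $s\in(0,d)$ and let $Y$ be a probability density on $\S$. We say that a profile is \emph{of type $(s,Y)$} if, for some $c>0$,
$$r^s\psi(r\,\cdot)\longrightarrow c\,Y\quad\text{in }L^1(\S)\text{ as }r\to0 .$$
The type is invariant under dilations. A profile of type $(s,Y)$ is unbounded, and it is not radial unless $Y$ is constant.

\begin{theo}\label{half}
Let $\g\in(0,1]$.
\begin{enumerate}
\item[(i)] If $\a\le1/2$, every radial profile is a positive Schwartz function.
\item[(ii)] If $\a>1/2$ and $b\in L^q(\S)$ for some $q>1$, there is $\delta_0>0$ such that a profile of type $(s,Y)$ exists for every $s\in(d-\delta_0,d)$ and every probability density $Y$.
\end{enumerate}
\end{theo}

Non-radial profiles also occur in the class used in \cite{BL1,BL2}. Let $\Gamma$ be the group of signed permutations of the coordinates.

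\begin{theo}\label{L2}
Let $\g=1$ and $b\in L^q(\S)$ for some $q>1$. There is $s_0\in(0,d/2]$ with the following property. For $s\in(0,s_0)$ and $N>0$ there is $\a_*<1$ such that, for every $\a\in(\a_*,1)$ and every $\Gamma$-invariant probability density $Y\le N$, there is a $\Gamma$-invariant profile $\psi\in L^1_3\cap L^2$ of type $(s,Y)$.
\end{theo}

These profiles have zero momentum and can be normalized by \eqref{norm}. Hence the uniqueness theorem of \cite{BL2} does not extend to all $\a\in(0,1)$.

The smallness of $\a$ in \cite{BL1} is needed to propagate bounds along a time-dependent equation. We work with the stationary equation only. We fix $\B=\pm1$, integrate along rays, and determine $\A$ by the condition of unit mass.

For $\g>0$, a negative moment bounds the width of the approximate solutions from below, and the energy identity bounds it from above. The limit is bounded because of an alternative on the exponent $s=\A+L(0)$. If $s$ stays away from $0$, a maximum principle applies. If $s\to0$, we use instead the estimate $\psi\le C|\xi|^{-s}$. For $\g<0$ the drift points inwards, and the main task is to show that it survives in the limit.

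Section \ref{sec:coll} collects estimates on the collision operator. Theorem \ref{main} is proved in Sections \ref{sec:hard} and \ref{sec:reg} for $\g>0$, and in Section \ref{sec:soft} for $\g<0$. Section \ref{sec:reg} also proves Theorem \ref{half}(i). The singular profiles are constructed in Section \ref{sec:sing}.

\section{Estimates on the collision operator}\label{sec:coll}

\subsection{The gain part}
The weak form of $\Q_+$, which also defines it on measures, is
\begin{equation}\label{gain}
\int\Q_+(f,h)\,\vp=\iiint|u|^\g\,b\,f(v)h(v_*)\,\vp(v')\,\d\sigma\,\d v\,\d v_* .
\end{equation}
If $f=h$, one may replace $\vp(v')$ by $\frac12(\vp(v')+\vp(v'_*))$. For continuous $\vp$, the function $(v,v_*)\mapsto\int b\,\vp(v')\,\d\sigma$ is continuous. We shall use the identities
\begin{gather*}
|v'|^2+|v'_*|^2=E,\qquad|v'|^2-|v'_*|^2=|u|\,(v+v_*)\cdot\sigma,\qquad v'\cdot v'_*=v\cdot v_*,\\
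|v'-v|=|u|\sin\tfrac\theta2,\qquad|v'_*-v|=|u|\cos\tfrac\theta2 .
\end{gather*}
Let $[\,\cdot\,]_\theta$ denote the average over the $\sigma$ that make an angle $\theta$ with $u$. Rotation invariance and polar coordinates in $u$ give the change of variables of \cite{ADVW}: for $F,h\ge0$,
\begin{equation}\label{cv}
\int F(|u|)\,[h(v'_*)]_\theta\,\d v_*=\frac1{\cos^d(\theta/2)}\int F\Big(\frac{|v-w|}{\cos(\theta/2)}\Big)h(w)\,\d w .
\end{equation}
The same formula holds for $h(v')$, with $\sin(\theta/2)$ in place of $\cos(\theta/2)$. Since $\theta\le\pi/2$, it follows that
\begin{equation}\label{sup}
|\Q_+(f,h)|\le C\,\|f\|_\infty\,L(|h|).
\end{equation}

\begin{lem}\label{spread}
There is $c_0\in(0,1)$ with the following property. Let $v,v_*$ have fixed moduli, both at least $r>0$, and independent uniform directions. Let $\sigma$ have conditional density $b$. Then $\max(|v'|,|v'_*|)\ge(1+c_0)^2r$ with probability at least $1/2$.
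\end{lem}

\begin{proof}
Take $r=1$. We have $2\max(|v'|,|v'_*|)^2=E+X$, where $X=|u|\,|(v+v_*)\cdot\sigma|$. If the claim fails along a sequence $c_0\to0$, then both moduli tend to $1$, and $X\le2(1+c_0)^4-2$ with probability at least $1/2$. The law of $X$ depends continuously on the moduli. For unit moduli it has no atom at $0$, because $v\ne\pm v_*$ almost surely and $\sigma$ has a density. This is a contradiction.
\end{proof}

\begin{lem}\label{mom}
Let $\g>0$, $\g_1=\min(\g,1)$, and let $\mu$ be a probability measure. For $k\ge2$,
\begin{equation}\label{pov}
m_k(\Q_+(\mu,\mu))\le m_{k+\g}+C_k\,m_{\g_1}\,m_{k+\g-\g_1}.
\end{equation}
If $\mu$ is radial, then
\begin{equation}\label{neg}
m_{-1/2}(\Q_+(\mu,\mu))\le C\,m_\g\,m_{-1/2}.
\end{equation}
\end{lem}

\begin{proof}
We have $|u|^\g(|v'|^k+|v'_*|^k)\le(|v|+|v_*|)^{p}$ with $p=k+\g$. Also $(x+y)^p\le x^p+C_p\,x^{p-\g_1}y^{\g_1}$ for $0\le y\le x$. This gives \eqref{pov}.

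Let $\phi$ be the angle between $v$ and $v_*$. From $|v'||v'_*|\ge|v\cdot v_*|$ and $|v'_*|\le\sqrt E$ we get
$$\sqrt2\,|v'|\ge\min(|v|,|v_*|)\,|\cos\phi| .$$
Since $|\cos\phi|^{-1/2}$ is integrable on $\S$ and $|u|\le2\max(|v|,|v_*|)$, estimate \eqref{neg} follows.
\end{proof}

The next lemma uses the familiar separation of small deviation angles (see for instance \cite{MV}).

\begin{lem}\label{small}
Let $\g>0$, and let $\psi$ be a probability density with $m_\g\le M$. For $\kappa\in(0,1)$ set $T_\kappa h=\mathbf 1_{D_\kappa}\Q_+(\mathbf 1_{D_\kappa}h,\psi)$. On every $L^p$, $1\le p\le\infty$, the norm of $T_\kappa$ is at most
$$\varpi(\kappa):=C(1+M)\Big(\kappa^{\g/2}+\int_{\sin(\theta/2)\le2\sqrt\kappa}b\,\d\sigma\Big),$$
and $\varpi(\kappa)\to0$ as $\kappa\to0$.
\end{lem}

\begin{proof}
If $v,v'\in D_\kappa$, then $|u|\sin(\theta/2)\le2\kappa$. Hence $|u|\le\sqrt\kappa$ or $\sin(\theta/2)\le2\sqrt\kappa$. Therefore
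$$\sup_{v\in D_\kappa}\iint|u|^\g\,b\,\mathbf 1_{D_\kappa}(v')\,\psi(w)\,\d\sigma\,\d v_*\le\varpi(\kappa)$$
for $w=v_*$ and, by \eqref{cv}, for $w=v'_*$. The first choice gives the $L^1$ bound through \eqref{gain}, and the second gives the $L^\infty$ bound. We conclude by interpolation.
\end{proof}

\subsection{The collision frequency}
Let $\Lambda(r,\rho)$ be the mean of $|v-v_*|^\g$ over $|v|=r$ and $|v_*|=\rho$.

\begin{lem}\label{rad}
Let $\g>0$. Then $\Lambda$ is strictly increasing in each variable. If $\mu$ is a radial probability measure with $m_\g\le\ell^\g$, then $L=L(\mu)$ satisfies
\begin{equation}\label{Lprime}
L(r)\ge r^\g,\qquad rL'(r)\ge c\,r^\g\min(1,r/\ell)^2 .
\end{equation}
\end{lem}

\begin{proof}
We have $\Delta|x|^\g=\g(d+\g-2)|x|^{\g-2}$. The mean of $|v-v_*|^{\g-2}$ over the two spheres is at least $c(r+\rho)^{\g-2}$; for $\g>2$, restrict it to $v\cdot v_*\le0$. The divergence theorem then gives $\partial_r\Lambda\ge c\,r(r+\rho)^{\g-2}$. By symmetry, $\Lambda(r,\rho)\ge\Lambda(r,0)=r^\g$. Finally, at least half of the mass of $\mu$ lies in $\rho\le2^{1/\g}\ell$, which gives the bound on $L'$.
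\end{proof}

\subsection{Integration along rays}
Let $\g>0$ and let $\mu$ be a probability measure with $m_\g<\infty$. With $L=L(\mu)$, set
$$V(\xi)=L(\xi)-L(0),\qquad U(\xi)=\int_0^1V(t\xi)\,\frac{\d t}t .$$
The integral converges because $|V(\xi)|\le C(1+m_\g)|\xi|^{\g_1}$ on $D_1$, and we have $\xi\cdot\nabla U=V$. For $\B=1$, equation \eqref{prof} takes the form
\begin{equation}\label{ray}
\xi\cdot\nabla\psi+(s+V)\psi=g,\qquad s=d+L(0)-\lambda,
\end{equation}
with $\mu=\psi$ and $g=(1-\a)\Q_+(\psi,\psi)$. Along rays, \eqref{ray} reads
$$\partial_r\big(r^se^U\psi\big)=r^{s-1}e^Ug .$$
The solution for which $r^s\psi\to0$ as $r\to0$ is
\begin{equation}\label{Rs}
R_sg(\xi)=\int_0^1t^{s-1}e^{U(t\xi)-U(\xi)}g(t\xi)\,\d t .
\end{equation}
If $V\ge0$, which is the case for radial $\mu$, Minkowski's inequality gives
\begin{equation}\label{hardy}
\|R_sg\|_{L^p(D_\kappa)}\le\frac{\|g\|_{L^p(D_\kappa)}}{s-d/p}\qquad(1\le p\le\infty,\ s>d/p).
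\end{equation}

For a radial solution of \eqref{ray}, the function $n(r)=|\S|\,r^d\psi(r)$ satisfies
\begin{equation}\label{ode}
rn'=|\S|\,r^d\big(g-(L-\lambda)\psi\big).
\end{equation}
If $g\ge0$, and $g$, $\psi$ and $L\psi$ are integrable, integration from infinity yields
\begin{equation}\label{point}
n(r)\le\int_{|\xi|>r}(L+|\lambda|)\,\psi\,\d\xi .
\end{equation}

\section{Existence of a bounded profile for hard potentials}\label{sec:hard}

In this section $\g>0$.

\subsection{Truncated equation}
Fix a continuous nonincreasing function $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix also a smooth radial probability density $G$ which is positive exactly on $|\xi|<1$. For $\e\in(0,1)$, let $G_\e=\e^{-d}G(\cdot/\e)$, and let $\Q^\e_+$ be $\Q_+$ with its kernel multiplied by $\chi(\e^2E)$. For a radial probability measure $\mu$, put
$$g_\mu=(1-\a)\,G_\e*\Q_+^\e(\mu,\mu)+\e G .$$
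For fixed $\e$, these functions are radial, continuous, uniformly bounded, and supported in a fixed ball.

\begin{prop}
For every $\e\in(0,1)$ there are $s_\e>0$ and a radial probability density $\psi_\e$ such that $\psi_\e=R_{s_\e}g_{\psi_\e}$, where $U$ is built from $\psi_\e$. The density $\psi_\e$ is continuous and is $O(e^{-c_\e|\xi|^\g})$.
\end{prop}

\begin{proof}
Let $\Z$ be the convex compact set of radial probability measures with $m_{2\g}\le K^{2\g}$. For $\mu\in\Z$, estimate \eqref{Lprime} gives $V(r)\ge c\,r^\g\min(1,r/K)^2$. Hence $R_sg_\mu\le C_{\e,K}\,s^{-1}e^{-c|\xi|^\g}$. The mass of $R_sg_\mu$ is thus a continuous, strictly decreasing function of $s>0$ which tends to $0$ at infinity. It tends to $\infty$ as $s\to0$, because $g_\mu\ge\e G$. Let $s(\mu)$ be the value of $s$ for which the mass is $1$, and set $\T\mu=R_{s(\mu)}g_\mu$.

If $\mu_j\to\mu$ in $\Z$, then $g_{\mu_j}$ converges uniformly, and the corresponding $V$ and $U$ converge locally uniformly. By strict monotonicity in $s$, we get $s(\mu_j)\to s(\mu)$. So $\T$ is continuous.

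Multiplying \eqref{ray} by $|\xi|^{2\g}$ and using $s>0$, we find
$$\int V|\xi|^{2\g}\,\T\mu\le(d+2\g)\,m_{2\g}(\T\mu)+C_\e .$$
Since $V\ge0$ everywhere and $V\ge cK^\g$ on $|\xi|\ge K/2$,
$$m_{2\g}(\T\mu)\le(K/2)^{2\g}+CK^{-\g}\big(m_{2\g}(\T\mu)+C_\e\big).$$
Thus $\T\Z\subset\Z$ for $K$ large, and the Schauder--Tychonoff theorem gives a fixed point.
\end{proof}

\subsection{Uniform estimates}
We drop the index $\e$ and write $g=g_\psi$ and $\ell^\g=m_\g=L(0)$. We also set $a=\int\psi L$, so that $a\le C\ell^\g$, and $\lambda=d+\ell^\g-s$. Then
\begin{equation}\label{weake}
\int\psi\big[(L-\lambda)\vp-\xi\cdot\nabla\vp\big]=\int g\,\vp .
\end{equation}
Taking $\vp=1$, and recalling that $s>0$, we get
\begin{equation}\label{lam}
-\e\le\lambda\le a,\qquad\lambda<d+\ell^\g .
\end{equation}

\begin{lem}
For $\e$ small enough, $c\le\ell\le C$.
\end{lem}

\begin{proof}
\emph{Step 1: lower bound.} As $\psi$ is bounded, we may take $\vp=|\xi|^{-1/2}$ in \eqref{weake}. We have $G_\e*\vp\le C\vp$ uniformly in $\e$, so \eqref{neg} gives
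$$(\tfrac12-\lambda)\,m_{-1/2}\le C\ell^\g m_{-1/2}+C .$$
Jensen's inequality gives $m_{-1/2}\ge\ell^{-1/2}$. Hence $1\le C(\ell^\g+\ell^{1/2})$, and $\ell\ge c$.

\emph{Step 2: the energy identity.} Take $\vp=|\xi|^2-m_2$. For fixed $|v_*|$, the functions $\Lambda(|v|,|v_*|)(1-\chi(\e^2E))$ and $\vp(v)$ are both nondecreasing in $|v|$. Moreover $\int\psi\vp=0$. By Chebyshev's integral inequality,
$$\int\psi L\vp-\int\Q_+^\e(\psi,\psi)\vp=\iint\Lambda\,\big(1-\chi(\e^2E)\big)\,\vp(v)\,\psi(v)\psi(v_*)\,\d v\,\d v_*\ge0 .$$
Since $G_\e*\vp\le\vp+\e^2$, identity \eqref{weake} yields
$$\a\int\psi L\vp\le2m_2+a+1 .$$
The left-hand side equals $\frac\a2\iint(L(v)-L(v_*))(|v|^2-|v_*|^2)\psi(v)\psi(v_*)$. Let $\mu=\ell^d\psi(\ell\,\cdot)$, so that $m_\g(\mu)=1$, and let $\Xi(r)=\int_0^rt^{\g-1}\min(1,t)^2\,\d t$. By \eqref{Lprime} and Step 1,
\begin{equation}\label{cov}
I(\mu):=\iint\big(\Xi(|v|)-\Xi(|v_*|)\big)\big(|v|^2-|v_*|^2\big)\,\d\mu\,\d\mu\le C\big(\ell^{-\g}m_2(\mu)+\ell^{-2}\big).
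\end{equation}
The integrand is nonnegative, and half of the mass of $\mu$ lies in $|v_*|\le2^{1/\g}$. Hence $I(\mu)\ge c\,m_{2+\g}(\mu)-C$. Together with \eqref{cov} and $m_2\le m_{2+\g}^{2/(2+\g)}$, this gives $m_{2+\g}(\mu)\le C$.

\emph{Step 3: upper bound.} Suppose that $\ell\to\infty$ along a sequence $\e\to0$. Along a subsequence, $\mu$ converges to a radial measure $\mu_\infty$ with $m_\g(\mu_\infty)=1$. By \eqref{cov}, $I(\mu_\infty)=0$. So $\mu_\infty$ is the uniform measure on the unit sphere.

By \eqref{lam} we may assume that $\lambda\ell^{-\g}\to\lambda_\infty\le1$. We may also assume that $\e\ell$ converges in $[0,\infty]$. Then $\chi(\e^2\ell^2E)$ converges locally uniformly in $E>0$, and we call $\chi_\infty$ its limit at $E=2$. Use $\vp(\xi/\ell)$ with $\vp\in C^1_c$ in \eqref{weake}, divide by $\ell^\g$, and pass to the limit. We obtain
$$\big(\Lambda(1,1)-\lambda_\infty\big)\,\mu_\infty=(1-\a)\,\chi_\infty\,\Q_+(\mu_\infty,\mu_\infty).$$
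Since $\Lambda(1,1)>\Lambda(1,0)=1$, the left-hand side is a nonzero measure carried by the unit sphere. But $\Q_+(\mu_\infty,\mu_\infty)$ charges $|\xi|>1$, by Lemma \ref{spread}. This is a contradiction.
\end{proof}

\begin{lem}\label{allmom}
For $\e$ small enough and every $k\ge0$, we have $m_k\le C_k$ and $\psi(\xi)\le C_k|\xi|^{-d}\langle\xi\rangle^{-k}$.
\end{lem}

\begin{proof}
Take $\vp=|\xi|^k$ with $k\ge2$, and note that $G_\e*\vp\le(1+\a)\vp+C_k$. By \eqref{Lprime} and \eqref{pov},
$$m_{k+\g}\le(\lambda+k)m_k+(1-\a^2)\,m_{k+\g}+C_k\big(1+m_{k+\g-\g_1}\big).$$
By Jensen's inequality, $m_k$ and $m_{k+\g-\g_1}$ are bounded by powers of $m_{k+\g}$ with exponents less than $1$. Hence $m_{k+\g}\le C_k$. The pointwise bound follows from \eqref{point}.
\end{proof}

\subsection{Passage to the limit}

\begin{prop}\label{bounded}
There is a bounded radial profile with $\B=1$.
\end{prop}

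\begin{proof}
By \eqref{ode}, the functions $r^d\psi_\e(r)$ have uniformly bounded total variation. Along a subsequence, $\psi_\e\to\psi$ almost everywhere, $\lambda_\e\to\lambda$ and $s_\e\to s\ge0$. We distinguish two cases.

\emph{Case $s>0$.} Choose $\kappa$ with $\varpi(\kappa)\le s/4$. By Lemmas \ref{small} and \ref{allmom} and by \eqref{sup},
$$\Q_+(\psi_\e,\psi_\e)\le\varpi(\kappa)\|\psi_\e\|_\infty+C_\kappa\qquad\text{on }D_\kappa .$$
For $\e<\kappa/2$, the same bound holds for $g_{\psi_\e}$ on $D_{\kappa/2}$. We apply \eqref{hardy} on $D_{\kappa/2}$ and Lemma \ref{allmom} outside it. Once $s_\e\ge s/2$, this gives $\|\psi_\e\|_\infty\le\frac12\|\psi_\e\|_\infty+C_{\kappa,s}$. So $\psi_\e$ is uniformly bounded.

\emph{Case $s=0$.} The function $r^{s_\e}e^U\psi_\e$ is nondecreasing and $U\ge0$. Hence, for $r\le1$,
$$\psi_\e(r)\le e^{U(1)}\psi_\e(1)\,r^{-s_\e}\le Cr^{-s_\e}.$$
In the limit, $\psi\le C$ on $D_1$.

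In both cases $\psi$ is bounded, and $\psi_\e\le C_k|\xi|^{-1/2}\langle\xi\rangle^{-k}$ for small $\e$. Thus $\psi_\e\to\psi$ in every $L^1_k$, and \eqref{weake} converges to \eqref{weak}.
\end{proof}

\section{Regularity}\label{sec:reg}

We keep $\g>0$. Let $\psi$ be a radial profile. Taking $\vp=|\xi|^2-m_2$ in \eqref{weak} gives $2\B m_2=\a\int\psi L\vp$, which is positive because $L$ is strictly increasing. After a dilation we may therefore assume that $\B=1$. By \eqref{ode} and \eqref{point}, $\psi$ is continuous away from the origin and
\begin{equation}\label{decay}
\psi(\xi)\le C_{k,\psi}\,|\xi|^{-d}\langle\xi\rangle^{-k}\qquad\text{for all }k.
\end{equation}

\begin{lem}\label{neumann}
Let $1\le p<\infty$ and $S>d/p$. Let $w\in L^p(D_1)$ be bounded outside every neighbourhood of the origin. Assume that, on $D_1$,
$$w=R_S\big((1-\a)\Q_+(w,\psi)+f\big)\qquad\text{with }f\in L^\infty(D_1).$$
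Then $w$ is bounded.
\end{lem}

\begin{proof}
By \eqref{sup} and \eqref{hardy}, on $D_\kappa$ we have $w=(1-\a)R_ST_\kappa w+f_\kappa$ with $f_\kappa$ bounded. Choose $\kappa$ such that $\varpi(\kappa)<S-d/p$. Then $R_ST_\kappa$ is a strict contraction of both $L^p(D_\kappa)$ and $L^\infty(D_\kappa)$. So $w$ is the sum of the Neumann series, which converges in $L^\infty(D_\kappa)$.
\end{proof}

\begin{prop}\label{smooth}
Every bounded radial profile is a positive Schwartz function.
\end{prop}

\begin{proof}
\emph{Step 1: positivity.} The function $r^se^U\psi$ is nondecreasing, so $\psi(r)>0$ for large $r$. Hence $\Q_+(\psi,\psi)(0)>0$. Write $\Q_+$ as an integral over $(u,\sigma)$ and use $|v'_*-v|\ge|u|/\sqrt2$ and \eqref{decay}. Dominated convergence then shows that $\Q_+(\psi,\psi)$ is continuous. Now
$$(1-\a)\int_0^r\rho^{s-1}e^U\Q_+(\psi,\psi)\,\d\rho\le r^se^U\psi(r)<\infty ,$$
which forces $s>0$. As $\psi$ is bounded, we get $\psi=(1-\a)R_s\Q_+(\psi,\psi)$. This function is continuous and positive on $\R^d$.

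\emph{Step 2: derivatives.} Let $\mathcal X_j$ be the space of functions whose derivatives of order at most $j$ are $O(\langle\xi\rangle^{-k})$ for every $k$. We know that $\psi\in\mathcal X_0$. Assume that $\psi\in\mathcal X_j$.

The operator $\Q_+$ commutes with translations, so it obeys the Leibniz rule. By \eqref{sup} and the inequality $\langle v\rangle\le\langle v'\rangle\langle v'_*\rangle$, we get $\Q_+(\psi,\psi)\in\mathcal X_j$. Since $\nabla|\cdot|^\g$ is locally integrable, the derivatives of $V$ up to order $j+1$ have polynomial growth. By \eqref{ray}, $\xi\cdot\nabla\psi\in\mathcal X_j$.

Let $h$ be a derivative of $\psi$ of order $j$. Then $\xi\cdot\nabla h\in\mathcal X_0$. The rotation fields $\Omega_{il}=\xi_i\partial_l-\xi_l\partial_i$ annihilate $\psi$, so $\Omega_{il}h$ is a linear combination of derivatives of $\psi$ of order $j$. It follows that, away from the origin,
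$$|\nabla h|\le C_{k,\psi}\,|\xi|^{-1}\langle\xi\rangle^{-k}.$$
Since $h$ is bounded and $d\ge2$, its distributional gradient has no part carried by the origin.

Let $w=\partial_ih$. Differentiating \eqref{ray} $j+1$ times gives
$$\xi\cdot\nabla w+(s+j+1+V)\,w=(1-\a)\Q_+(w,\psi)+f .$$
Here $f$ is locally bounded; in particular, the term $\Q_+(\psi,w)$ is covered by \eqref{sup}. Set $S=s+j+1>1$. Then $r^Sw\to0$ at the origin, and $w\in L^p$ for some $p\in(d/S,d)$ with $p\ge1$. Lemma \ref{neumann} shows that $w$ is bounded. Thus $\psi\in\mathcal X_{j+1}$.
\end{proof}

Propositions \ref{bounded} and \ref{smooth}, followed by a dilation, prove Theorem \ref{main} for $\g>0$.

\begin{proof}[Proof of Theorem \ref{half}(i)]
For $\g\le1$ we have $|u|^\g<|v|^\g+|v_*|^\g$ almost everywhere. Hence $\lambda<2\a L(0)\le L(0)$; a bound of this kind also underlies the $L^p$ estimates of \cite{BL1}. So $s>d$. The monotone function $r^se^U\psi$ must tend to $0$ at the origin, since $\psi$ is integrable. Thus $\psi=(1-\a)R_s\Q_+(\psi,\psi)$. Lemma \ref{neumann} with $p=1$ shows that $\psi$ is bounded, and Proposition \ref{smooth} applies.
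\end{proof}

\section{Existence of a profile for soft potentials}\label{sec:soft}

In this section $-d<\g<0$ and $\nu=1+\g/d\in(0,1)$. Let $\mu$ be a radial probability measure, and let $L$ be a radial function with $0\le L\le|\cdot|^\g*\mu$. For any measurable set $F$ we have $\sup_v\int_F|\xi-v|^\g\,\d\xi\le C|F|^\nu$. Applying this to a shell, and then summing over dyadic shells, we get
\begin{equation}\label{shell}
\int_r^{(1+h)r}L(\rho)\frac{\d\rho}\rho\le Cr^\g h^\nu\quad(0<h\le1),\qquad\int_r^\infty L(\rho)\frac{\d\rho}\rho\le Cr^\g .
\end{equation}

\subsection{Truncated equation}
Let $\Phi_\e(u)=(|u|^2+\e^2)^{\g/2}$, and let $\Z$ be the convex compact set of radial probability measures on $D_{2/\e}$. With $\chi$ and $G$ as before, we associate with $\mu\in\Z$ the function $L=\Phi_\e*\mu$ and the measure $g$ given by
$$\int\vp\,\d g=(1-\a)\iint\Phi_\e(u)\Big[\chi(\e^2E)\!\int b\,\vp(v')\,\d\sigma+\big(1-\chi(\e^2E)\big)\vp(v)\Big]\d\mu\,\d\mu+\e\int G\vp .$$
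This measure is radial and is carried by $D_{2/\e}$. For $\vp=1$ and for $\vp=|\xi|^2$, the double integral equals $\int L\vp\,\d\mu$. Define $\T\mu$ by
\begin{equation}\label{inward}
\int\vp\,\d\T\mu=\int\!\!\int_0^\infty\vp(e^{-t}\xi)\exp\Big(\lambda t-\int_0^tL(e^{-\tau}\xi)\,\d\tau\Big)\d t\,\d g(\xi).
\end{equation}
Since $L$ is Lipschitz, the exponential is comparable to $e^{(\lambda-L(0))t}$, uniformly in $t$, $\xi$ and $\mu$. The total mass therefore increases continuously from $0$ to $\infty$ as $\lambda$ runs over $(-\infty,L(0))$. We choose $\lambda$ so that the mass is $1$. As in Section \ref{sec:hard}, the map $\T:\Z\to\Z$ is continuous, and so it has a fixed point $\psi=\psi_\e$. Integration by parts in $t$ gives
$$\int\big[(L-\lambda)\vp+\xi\cdot\nabla\vp\big]\,\d\psi=\int\vp\,\d g .$$

Set $a=\int L\,\d\psi$. The choices $\vp=1$ and $\vp=|\xi|^2$ give $\lambda=\a a-\e$ and $(2-\lambda)m_2\le\e$. We claim that, for small $\e$,
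\begin{equation}\label{abound}
1\le a\le C|\log\e| .
\end{equation}
If $a<1$, then $m_2\le\e$, and Jensen's inequality gives $a\ge(2\e+\e^2)^{\g/2}>1$. This proves the lower bound. For the upper bound, keep in \eqref{inward} only the source $\e G$, with $|\xi|\ge1/2$ and $t\in[1/2,1]$. By \eqref{shell} we get $1\ge c\,\e\,e^{\lambda/2}$.

Now put $\ell=a^{1/\g}\le1$ and $\beta=1/a\le1$. We replace $\psi$ by its image under $\xi\mapsto\xi/\ell$ and divide the equation by $a$. Keeping the same letters, we obtain
\begin{equation}\label{weaks}
\int\big[(L-\lambda)\vp+\beta\,\xi\cdot\nabla\vp\big]\,\d\psi=\int\vp\,\d g,\qquad\int L\,\d\psi=1,\qquad\lambda=\a-\e\beta .
\end{equation}
The kernel is now $\Phi_{\e'}$ with $\e'=\e/\ell$, and $\e'\to0$ by \eqref{abound}. The cut-off $\chi(\e^2\ell^2E)$ equals $1$ on any given compact set when $\e$ is small. The source has mass $\e\beta$ and is supported in $D_{1/\ell}$, so all its moments tend to $0$.

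By \eqref{inward}, the law of $|\xi|$ under $\psi$, restricted to $(0,\infty)$, is $n(r)\,\d r/r$ with
\begin{equation}\label{nform}
n(r)=\frac1\beta\int_{|\xi|\ge r}\exp\Big(\frac1\beta\int_r^{|\xi|}(\lambda-L(\rho))\frac{\d\rho}\rho\Big)\,\d g(\xi).
\end{equation}
Testing \eqref{weaks} with approximations of $\mathbf 1_{|\xi|\ge r}$ gives
\begin{equation}\label{nb}
\beta\,n(r)\le g(\R^d)+\lambda=1 .
\end{equation}
Finally, $\int L\,\d\psi=1$ implies
\begin{equation}\label{ball}
\psi(D_r)\le(4r^2+\e'^2)^{|\g|/4}.
\end{equation}

\subsection{Uniform estimates}

\begin{lem}
There is $\beta_0>0$ such that $\beta\ge\beta_0$ for all small $\e$.
\end{lem}

\begin{proof}
Suppose that $\beta\to0$ along a sequence $\e\to0$. We may assume that $\lambda\ge\a/2$. By \eqref{shell}, there is a fixed $r_0$ such that
$$\int_{r_0}^r(\lambda-L)\frac{\d\rho}\rho\ge\frac\a4\log\frac r{r_0}\qquad\text{for }r\ge2r_0 .$$
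By \eqref{nform} and \eqref{nb}, $n(r)\le\beta^{-1}(r/r_0)^{-\a/(4\beta)}$ for such $r$. Therefore
\begin{equation}\label{expsmall}
\psi(|\xi|\ge2r_0)\le\tfrac4\a\,2^{-\a/(4\beta)}.
\end{equation}
We show that collisions put a polynomial amount of mass in this region. With $c_0$ as in Lemma \ref{spread}, let
$$F_j=\big\{(1+c_0)^jr_1\le|\xi|\le2^{j+1}r_0\big\},\qquad F'_j=\big\{(1+c_0)^{j+2}r_1\le|\xi|\le2^{j+2}r_0\big\}.$$
By \eqref{ball} and \eqref{expsmall}, we can fix $r_1>0$ so that $\psi(F_0)\ge1/2$ far enough along the sequence.

Fix $j$. On $F_j\times F_j$ the kernel is bounded below, and the cut-off is eventually equal to $1$. Lemma \ref{spread} then gives $g(F'_j)\ge c_j\,\psi(F_j)^2$. Let $h=\beta^{1/\nu}$, so that $h\le c_0$ eventually. If $\xi\in F'_j$ and $|\xi|/(1+h)\le r\le|\xi|$, the sphere of radius $r$ lies in $F_{j+1}$. For such $r$, \eqref{shell} shows that the exponential in \eqref{nform} is at least $\exp(-Cr_1^\g)$. Hence
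$$\psi(F_{j+1})\ge c\,\log(1+h)\,g(F_j')\ge c_j\,\beta^{1/\nu}\,\psi(F_j)^2 .$$
By induction, $\psi(F_j)\ge c_j\beta^{N_j}$ for some exponents $N_j$ independent of $\e$. If $j$ is such that $(1+c_0)^jr_1\ge2r_0$, this contradicts \eqref{expsmall}.
\end{proof}

By \eqref{nb}, away from the origin $\psi$ has a density bounded by $C|\xi|^{-d}$. Splitting the convolution at $|\xi-v|=|\xi|/2$, we deduce that
\begin{equation}\label{Ldecay}
L(\xi)\le C|\xi|^\g .
\end{equation}
Take $\vp=|\xi|^k$ in \eqref{weaks}, with $k\ge\max(d,2/\beta_0)$. Since $|v'|^k\le C_k(|v|^k+|v_*|^k)$,
$$m_k\le(k\beta-\lambda)\,m_k\le m_k(g)\le C_k\Big(1+\int L|\xi|^k\,\d\psi\Big)\le C_k(1+m_{k+\g}).$$
As $0<k+\g<k$, Jensen's inequality shows that every moment of $\psi_\e$ is bounded as $\e\to0$.

\subsection{Passage to the limit}
Along a subsequence, $\beta$ converges to a positive limit, still denoted by $\beta$, and $\psi_\e\to\psi$ narrowly. By \eqref{ball}, the limit has no atom at the origin. It is therefore a radial probability density with $\psi\le C|\xi|^{-d}$, and all its moments are finite.

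The probability measures $\Pi_\e=\Phi_{\e'}(u)\,\psi_\e\otimes\psi_\e$ are tight by \eqref{Ldecay}. Away from the diagonal they converge to $|u|^\g\psi\otimes\psi$. Near any point of the diagonal other than $(0,0)$, the densities $\psi_\e$ are uniformly bounded and $|u|^\g$ is integrable, so no mass concentrates there. Hence
$$\Pi_\e\longrightarrow|u|^\g\,\psi\otimes\psi+\zeta\,\delta_{(0,0)}\qquad\text{for some }\zeta\ge0 .$$
In particular, $\psi L(\psi)$ and $\Q_+(\psi,\psi)$ are integrable. For $\vp\in C^1_c$, the limit of \eqref{weaks} is
$$\int\psi\big[(L(\psi)-\a)\vp+\beta\,\xi\cdot\nabla\vp\big]-(1-\a)\int\Q_+(\psi,\psi)\,\vp=-\a\,\zeta\,\vp(0).$$
Replace $\vp$ by $\vp(\cdot/r)$ and let $r\to0$. The left-hand side tends to $0$ by dominated convergence, so $\zeta=0$. Thus $\psi$ is a profile with $\B=-\beta<0$.

It remains to prove continuity and positivity. The function $n=|\S|\,r^d\psi$ solves
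$$\beta\,rn'=(L(\psi)-\a)\,n-(1-\a)|\S|\,r^d\Q_+(\psi,\psi).$$
Hence $n$ is continuous on $(0,\infty)$, and if it vanishes at some radius, it vanishes at all larger radii. Suppose that $r_*$ is the smallest radius at which $n$ vanishes. Then the equation gives $\Q_+(\psi,\psi)=0$ on $|\xi|>r_*$. This contradicts Lemma \ref{spread} with $r=r_*/(1+c_0)$. So $\psi>0$ on $\R^d\setminus\{0\}$, and a dilation completes the proof of Theorem \ref{main}. \qed

\section{Profiles with a prescribed singularity}\label{sec:sing}

In this section $\g\in(0,1]$, $\a>1/2$ and $b\in L^q(\S)$ with $q>1$. We fix a pair $(s,Y)$ and set $\delta=d-s$. Measures are no longer assumed to be radial.

\subsection{The fixed point map}
Let $\mu$ be a probability measure with finite moments and $m_\g\le M$. Since $|\cdot|^\g$ is subadditive,
\begin{equation}\label{Vb}
|\xi|^\g-2\int\min(|\xi|,|v|)^\g\,\d\mu(v)\le V(\xi)\le|\xi|^\g .
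\end{equation}
In particular, $V\ge\frac12|\xi|^\g-\frac32|\xi|^\g\mathbf 1_{|\xi|^\g\le4M}$. It follows that
\begin{equation}\label{Ub}
U(e^t\xi)-U(\xi)\ge\frac{|\xi|^\g(e^{\g t}-1)}{2\g}-\frac{6M}\g\quad(t\ge0),\qquad\frac{|\xi|^\g}{2\g}-\frac{6M}\g\le U(\xi)\le\frac{|\xi|^\g}\g .
\end{equation}
We extend $R_s$ to measures $g$ on $\R^d\setminus\{0\}$ by the dual form of \eqref{Rs}:
$$\int\vp\,\d R_sg=\int W_\vp\,\d g,\qquad W_\vp(\xi)=\int_0^\infty\vp(e^t\xi)\,e^{\delta t+U(\xi)-U(e^t\xi)}\,\d t .$$
If $|\vp|\le|\xi|^k$ with $k\ge0$, and if $\eta\ge\delta$, then \eqref{Ub} gives
\begin{equation}\label{W}
|W_\vp(\xi)|\le C_{k,\eta,M}\big(|\xi|^k+|\xi|^{-\eta}\big).
\end{equation}
Let $H(\xi)=Y(\xi/|\xi|)\,|\xi|^{-s}e^{-U(\xi)}$. By \eqref{Ub}, $H$ has finite moments, and $m_0(H)\ge e^{-1/\g}/\delta$. Whenever
\begin{equation}\label{halfmass}
(1-\a)\,m_0\big(R_s\Q_+(\mu,\mu)\big)\le\tfrac12 ,
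\end{equation}
we define the probability measure
$$\T\mu=c(\mu)\,H+(1-\a)R_s\Q_+(\mu,\mu),$$
where $c(\mu)>0$ is determined by the condition of unit mass. Integrating by parts along rays, we get
\begin{equation}\label{id}
\int\big[(V-\delta)\vp-\xi\cdot\nabla\vp\big]\,\d\T\mu=(1-\a)\int\vp\,\d\Q_+(\mu,\mu).
\end{equation}
This holds for $\vp\in C_c^1$, for $\vp=|\xi|^k$ with $k\ge0$, and for $\vp=\min(|\xi|,1)^{\g/2}$.

For an integer $k\ge2$, take $\vp=|\xi|^k$ and use \eqref{Vb} and \eqref{pov}:
$$m_{k+\g}(\T\mu)\le(k+d+2M)\,m_k(\T\mu)+\tfrac12m_{k+\g}(\mu)+C_kM\,m_k(\mu).$$
By Jensen's inequality, $\T$ therefore preserves the conditions
\begin{equation}\label{Mk}
m_{k+\g}\le M_k\qquad(k=2,3,\dots),
\end{equation}
provided that each $M_k$ is large enough in terms of $k$, $M$, $d$ and $\g$.

\begin{lem}\label{fix}
Let $\Z$ be a nonempty, convex, closed set of probability measures satisfying $m_\g\le M$, \eqref{halfmass} and \eqref{Mk}. Assume that $m_{-\eta}(\Q_+(\mu,\mu))$ is bounded on $\Z$ for some $\eta>\delta$, and that $\T\Z\subset\Z$. Then $\Z$ contains a profile of type $(s,Y)$.
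\end{lem}

\begin{proof}
The set $\Z$ is compact by \eqref{Mk}. Let $\mu_j\to\mu$ in $\Z$. Then the corresponding $U$ converge locally uniformly, and $\Q_+(\mu_j,\mu_j)\to\Q_+(\mu,\mu)$ narrowly. For bounded continuous $\vp$, the functions $W_\vp$ converge locally uniformly away from $0$, and they are bounded by $C(1+|\xi|^{-\delta})$. The bound on $m_{-\eta}$ makes the contribution of a small ball around $0$ uniformly small. Also, $H$ converges in $L^1$. Hence $\T$ is continuous, and it has a fixed point $\psi$.

For $v\ne v_*$, the map $(t,\sigma)\mapsto e^tv'$ is a local diffeomorphism outside the null set where $\sigma\cdot v'=0$. So $R_s\Q_+(\psi,\psi)$ is absolutely continuous, and so is $\psi$. By \eqref{id}, $\psi$ is a profile with $\B=1$ and $\lambda=\delta+L(0)$. Finally, \eqref{Rs} gives
$$\big\|r^se^{U(r\cdot)}\psi(r\,\cdot)-c(\psi)Y\big\|_{L^1(\S)}=(1-\a)\int_{D_r}|\xi|^{-\delta}e^U\Q_+(\psi,\psi)\,\d\xi .$$
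The right-hand side tends to $0$ as $r\to0$, and $U(r\,\cdot)\to0$ uniformly.
\end{proof}

\subsection{Proof of Theorem \ref{half}(ii)}
Fix $\eta\in(0,\g/2]$ with $\eta q'<d-1$, where $q'$ is the exponent conjugate to $q$. H\"older's inequality gives $\int b\,|v'|^{-\eta}\,\d\sigma\le C|u|^{-\eta}$. Hence
\begin{equation}\label{negq}
m_0(\Q_+(\mu,\mu))+m_{-\eta}(\Q_+(\mu,\mu))\le C\big(m_\g(\mu)+m_{\g/2}(\mu)\big).
\end{equation}
Set $K=2/(2\a-1)$, $K_0=1+2/\g$ and $M=1$. Let $\Z$ be the set of probability measures satisfying \eqref{Mk} and
$$m_\g\le K\delta,\qquad m_{\g/2}\le K_0K\delta .$$
It contains the Dirac mass at the origin. We assume that $\delta<\eta$ and $2K_0^2K^2\delta\le1$. By \eqref{W} and \eqref{negq}, the left-hand side of \eqref{halfmass} is at most $C\delta$ on $\Z$. So \eqref{halfmass} holds when $\delta$ is below a threshold $\delta_0$ that does not depend on $Y$.

Let $\mu\in\Z$. Take $\vp=\min(|\xi|,1)^{\g/2}$ in \eqref{id}, and use $V\le|\xi|^\g$. This gives $\frac\g2\int_{D_1}|\xi|^{\g/2}\,\d\T\mu\le m_\g(\T\mu)$, and therefore
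\begin{equation}\label{low}
m_{\g/2}(\T\mu)\le K_0\,m_\g(\T\mu).
\end{equation}
Next, take $\vp=1$. By the choice of $K$,
$$\int V\,\d\T\mu\le\delta+2(1-\a)\,m_\g(\mu)\le(K-1)\delta .$$
On the other hand, \eqref{Vb} and \eqref{low} give
$$\int V\,\d\T\mu\ge m_\g(\T\mu)-2\,m_{\g/2}(\mu)\,m_{\g/2}(\T\mu)\ge\Big(1-\frac1K\Big)\,m_\g(\T\mu).$$
Thus $m_\g(\T\mu)\le K\delta$. With \eqref{low}, this shows that $\T\Z\subset\Z$, and Lemma \ref{fix} applies. \qed

\subsection{Proof of Theorem \ref{L2}}
Here $\g=1$. Fix $p\ge2$ with $dq'/p<d-1$, and set $s_0=d/p$. Let $s<s_0$ and $Y\le N$. Set $M=16d$ and $K=e\,d\,N+1$. Let $\Z$ be the set of $\Gamma$-invariant probability densities satisfying \eqref{Mk} and
$$m_1\le M,\qquad\mu(\xi)\le K(1+|\xi|^{-s}).$$
If the $M_k$ are large, $\Z$ contains $\pi^{-d/2}e^{-|\xi|^2}$. The set $\Z$ does not depend on $\a$. The norms $\|\langle\cdot\rangle\mu\|_p$ and $\|\langle\cdot\rangle\mu\|_{p'}$ are bounded on it, and $\Z\subset L^1_3\cap L^2$.

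We bound $\Q_+$ as in \cite{ACG}. Use $|u|\le\langle v'\rangle\langle v'_*\rangle$, H\"older's inequality at fixed $\theta$, and both forms of \eqref{cv}. This gives
$$\|\Q_+(\mu,\mu)\|_\infty\le\|\langle\cdot\rangle\mu\|_p\,\|\langle\cdot\rangle\mu\|_{p'}\int_{\S}\frac{b\,\d\sigma}{\sin^{d/p}(\theta/2)\cos^{d/p'}(\theta/2)} ,$$
and the integral is finite by the choice of $p$. So $\|\Q_+(\mu,\mu)\|_\infty$ is bounded on $\Z$, and so is $m_{-\eta}(\Q_+(\mu,\mu))$ for any fixed $\eta\in(\delta,d)$. By \eqref{W}, there is $\a_*\in[31/32,1)$ such that, for $\a>\a_*$ and $\mu\in\Z$, condition \eqref{halfmass} holds and
\begin{equation}\label{last}
(1-\a)\|\Q_+(\mu,\mu)\|_\infty\le s .
\end{equation}

We now bound $V$ from below. For a unit vector $\omega$ we have $|w|-w\cdot\omega\ge(|w|^2-(w\cdot\omega)^2)/(2|w|)$. With $w=v-\xi$ and $\omega=v/|v|$, this yields
$$|\xi-v|-|v|+\xi\cdot\omega\ge\frac{|\xi|^2-(\xi\cdot\omega)^2}{2(|\xi|+|v|)} .$$
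Over the $\Gamma$-orbit of $v$, the averages of $\xi\cdot\omega$ and $(\xi\cdot\omega)^2$ are $0$ and $|\xi|^2/d$. By Jensen's inequality,
$$V(\xi)\ge\frac{|\xi|^2}{4(|\xi|+M)}\qquad\text{for }\mu\in\Z .$$
Let $x=m_1(\T\mu)$. The function $r\mapsto r^2/(r+M)$ is convex, so \eqref{id} with $\vp=1$ gives
$$\frac{x^2}{4(x+M)}\le\int V\,\d\T\mu\le d+2(1-\a)M\le\frac M8 .$$
Hence $x\le M$.

Since $V\ge0$, we have $H\le N|\xi|^{-s}$. Also $c(\mu)\le1/m_0(H)\le e\,d$. By \eqref{hardy} and \eqref{last}, $\T\mu\le e\,d\,N|\xi|^{-s}+1$. Finally, $\T\mu$ is $\Gamma$-invariant. Thus $\T\Z\subset\Z$, and Lemma \ref{fix} applies. \qed

\section{Conclusion and perspectives}

A radial self-similar profile exists for every $\a\in(0,1)$ and every kernel satisfying \eqref{hyp}. For $\g\in(0,1]$ and $b\in L^q$ with $q>1$, unbounded radial profiles exist exactly when $\a>1/2$, and in that range there are also non-radial ones. Several questions are not settled here.

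\subsection{Uniqueness}
Theorems \ref{half} and \ref{L2} show that, for large $\a$, a uniqueness statement needs a condition at the origin stronger than square integrability. Boundedness is the natural candidate. We do not prove that the bounded profile is unique, nor that it attracts bounded data. We also do not know whether non-radial profiles can exist throughout, or anywhere in, the part of the range $\a\le1/2$ not covered by \cite{BL2}.

\subsection{A posteriori estimates}
For $\g<0$, we have not shown that the profile is bounded near the origin. The upper bound on $\ell$ in Section \ref{sec:hard} and the constant $c_0$ of Lemma \ref{spread} come from compactness arguments. Explicit versions of them would give quantitative bounds on the decay exponent $\lambda/(\lambda+\g\B)$ of the number density.

\begin{thebibliography}{99}

\bibitem{ADVW} R. Alexandre, L. Desvillettes, C. Villani, B. Wennberg, Entropy dissipation and long-range interactions, \emph{Arch. Ration. Mech. Anal.} 152 (2000), 327--355.

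\bibitem{ABL} R. Alonso, V. Bagland, B. Lods, Convergence to self-similarity for ballistic annihilation dynamics, \emph{J. Math. Pures Appl.} 138 (2020); arXiv:1804.06192.

\bibitem{ACG} R. Alonso, E. Carneiro, I. M. Gamba, Convolution inequalities for the Boltzmann collision operator, \emph{Comm. Math. Phys.} 298 (2010), 293--322.

\bibitem{BL1} V. Bagland, B. Lods, Existence of self-similar profile for a kinetic annihilation model, \emph{J. Differential Equations} 254 (2013), 3023--3080; revised version, arXiv:1209.3379.

\bibitem{BL2} V. Bagland, B. Lods, Uniqueness of the self-similar profile for a kinetic annihilation model, \emph{J. Differential Equations} 259 (2015); arXiv:1406.7307.

\bibitem{BRL} E. Ben-Naim, S. Redner, F. Leyvraz, Decay kinetics of ballistic annihilation, \emph{Phys. Rev. Lett.} 70 (1993), 1890.

\bibitem{CDT} F. Coppex, M. Droz, E. Trizac, Probabilistic ballistic annihilation with continuous velocity distributions, \emph{Phys. Rev. E} 69 (2004), 011303.

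\bibitem{KS} P. L. Krapivsky, C. Sire, Ballistic annihilation with continuous isotropic initial velocity distribution, \emph{Phys. Rev. Lett.} 86 (2001), 2494.

\bibitem{MV} C. Mouhot, C. Villani, Regularity theory for the spatially homogeneous Boltzmann equation with cut-off, \emph{Arch. Ration. Mech. Anal.} 173 (2004), 169--212.

\bibitem{PTD} J. Piasecki, E. Trizac, M. Droz, Dynamics of ballistic annihilation, \emph{Phys. Rev. E} 66 (2002), 066111.

\end{thebibliography}

\end{document}
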